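# A linear approach to coincidences of maps from spheres to projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke determined the strong Nielsen number and the minimum numbers of coincidence points and pathcomponents for all pairs of maps from a sphere to a real, complex or quaternionic projective space. We give a short direct proof of his theorem. After lifting the two maps, we split one lifting into its components parallel and orthogonal to the other. The main deformations are then convex combinations of vectors. No general Wecken type theorem and no surgery is needed, and the real projective plane is not an exceptional case.

## 1 Introduction and statement of results

This paper is concerned with the main result of Koschorke [K2] on coincidences in higher codimensions. We begin with the three numbers which it computes.

Consider maps $f_1,f_2\colon M\to N$ between closed connected smooth manifolds, and their coincidence set
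$$C=C(f_1,f_2)=\{x\in M\mid f_1(x)=f_2(x)\}.$$
As the maps vary in their homotopy classes, the least number of points of $C$ is denoted by $MC(f_1,f_2)$, and the least number of pathcomponents by $MCC(f_1,f_2)$. The pair is *loose* if these numbers vanish. We write $\sim$ for free homotopy.

Call the pair *generic* if it is smooth and transverse to the diagonal. Then $C$ is a submanifold, and $df_2-df_1$ induces an isomorphism
$$\bar g\colon\nu(C,M)\cong f_1^*TN|C$$
of its normal bundle. (The choice of sign does not affect the definition below.) Constant paths define a map $\tilde g$ from $C$ to the space
$$E(f_1,f_2)=\{(x,\theta)\mid x\in M,\ \theta\text{ a path from }f_1(x)\text{ to }f_2(x)\}.$$
The inverse images under $\tilde g$ of the pathcomponents of this space are the *Nielsen classes*.

**1.1 Definition** (cf [K1, Section 2]). A *nulbordism* of a Nielsen class $Z$ consists of

- (a) a compact submanifold $W\subset M\times[0,1)$ with boundary $Z=Z\times\{0\}$ which, for some $\varepsilon>0$, meets $M\times[0,\varepsilon)$ in $Z\times[0,\varepsilon)$;
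- (b) an isomorphism, extending $\bar g|Z$, from the normal bundle of $W$ to the pullback of $f_1^*TN$;
- (c) a continuous family of paths from $f_1(x)$ to $f_2(x)$, for $(x,t)\in W$, which are constant when $t=0$.

The class $Z$ is (strongly) *essential* if it has no nulbordism. The number of essential classes is the *strong Nielsen number* $N^\#(f_1,f_2)$.

This number depends only on the homotopy classes of $f_1$ and $f_2$ [K1, Theorem 1.2(i)], so it is defined for all pairs. This is the only fact from coincidence theory which we shall quote.

Now let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and put $d=\dim_{\mathbb R}\mathbb K$. Throughout we assume $m,n'\ge2$ and write
$$n=dn',\qquad S=S^{n+d-1}\subset\mathbb K^{n'+1},\qquad P=\mathbb KP(n').$$
Let $p\colon S\to P$ be the canonical projection. The Stiefel manifold $V_{n'+1,2}(\mathbb K)$ of orthonormal 2-frames fibers over $S$ with fiber $S^{n-1}$. Its boundary operator and the Freudenthal suspension give homomorphisms
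$$\pi_m(S)\xrightarrow{\ \partial_{\mathbb K}\ }\pi_{m-1}(S^{n-1})\xrightarrow{\ E\ }\pi_m(S^n).$$

**1.2 Theorem** (Koschorke [K2, 1.17]). *The image $J$ of $\pi_m(\mathbb KP(n'-1))$ in $\pi_m(P)$ is isomorphic to $\pi_{m-1}(S^{d-1})$. For $[f_i]\in\pi_m(P)$, $i=1,2$, exactly one class $[\tilde f_i]\in\pi_m(S)$ satisfies $p_*[\tilde f_i]-[f_i]\in J$. Put $f_i'=p\circ\tilde f_i$. Then exactly one row of the following table applies, and it gives the three numbers of the pair $(f_1,f_2)$.*

| | Condition | $N^\#$ | $MCC$ | $MC$ |
|---|---|:-:|:-:|:-:|
| 1 | $f_1'\sim f_2'$, $\ \partial_{\mathbb K}[\tilde f_2]=0$ | 0 | 0 | 0 |
| 2 | $f_1'\sim f_2'$, $\ \partial_{\mathbb K}[\tilde f_2]\ne0$, $\ E\partial_{\mathbb K}[\tilde f_2]=0$ | 0 | 1 | 1 |
| 3 | $\mathbb K=\mathbb R$, $\ f_1'\sim f_2'$, $\ \tilde f_2\not\sim-\tilde f_2$ | 1 | 1 | 1 |
| 4 | $\mathbb K=\mathbb R$, $\ f_1'\not\sim f_2'$, $\ [\tilde f_1]-[\tilde f_2]\in\operatorname{im}E$ | 2 | 2 | 2 |
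| 5 | $\mathbb K=\mathbb R$, $\ [\tilde f_1]-[\tilde f_2]\notin\operatorname{im}E$ | 2 | 2 | $\infty$ |
| 6 | $\mathbb K\ne\mathbb R$, $\ [\tilde f_1]=[\tilde f_2]$, $\ E\partial_{\mathbb K}[\tilde f_2]\ne0$ | 1 | 1 | 1 |
| 7 | $\mathbb K\ne\mathbb R$, $\ [\tilde f_1]\ne[\tilde f_2]$ | 1 | 1 | $\infty$ |

The proof in [K2] first studies how the bordism invariants behave under coverings and fibrations, and compares unit tangent bundles with configuration spaces. It then draws on [K1] for the solution of the problem for maps between spheres, for additivity properties, and for general upper bounds on $MCC$ and $MC$. These bounds have exceptions in dimension 2, so $\mathbb RP(2)$ requires a surgery argument and a theorem of Jezierski [J]. The table reappears in [K4, 4.7]. Related results on $N^\#$ for general targets are in [K3], and [K5, 1.18] computes $MCC$ and several Nielsen numbers when $(f_1,f_1)$ is loose. We know of no other proof of the whole theorem.

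Our proof uses none of these results. Given liftings $u,v$ of the two maps, write $v=ua+b$ with $b\perp u\mathbb K$. The coincidences are the zeros of $b$. Two uses of the expression $\lambda v+(1-\lambda)u$, for suitable functions $\lambda$, then replace the general theory. The first turns a nulbordism directly into a homotopy from $v$ to $u$ (2.1 and 3.4), which bounds $N^\#$ from below. The second adds prescribed paths to the coincidence set (5.1), which bounds $MCC$ from above.

Several ingredients are borrowed, although we prove what we need. Proposition 2.1 is a form of Pontryagin's construction [M, §7] for sections of a bundle; for this fiberwise viewpoint see Crabb and James [CJ] and Crabb [C]. Pushing a map off itself along a section, and observation 3.3, occur in Dold and Gonçalves [DG]. Propositions 2.3 and 2.4 are classical in substance, and the latter corresponds to [K2, 5.7]. The ideas of 4.1(i), 5.3(i), 6.1 and 6.2, and the use of suspension poles in 5.3(ii), come from [K2].

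## 2 Sections of sphere bundles

In this section $\xi$ is a Euclidean vector bundle of rank $n\ge2$ over a closed manifold $M$. Sections of $\mathbb R^k\oplus\xi$ are written as pairs $(a,b)$. We put $e=(1,0)$, where $1$ is the first basis vector of $\mathbb R^k$. The symbol $\simeq$ means homotopy through nowhere vanishing sections.

**2.1 Proposition.** *Let $(a,b)$ be a smooth nowhere vanishing section, with $b$ transverse to zero. Let $Z$ be a union of components of $b^{-1}(0)$ which contains all points where $(a,b)$ is a negative multiple of $e$. Suppose that $Z$ bounds a manifold $W$ as in 1.1(a), over which both the isomorphism $db\colon\nu(Z,M)\cong\xi|Z$ and the map $a\colon Z\to\mathbb R^k-\{0\}$ extend. Then $(a,b)\simeq e$.*

*Proof.* We may take the extended isomorphism to be smooth. Using a tubular neighbourhood, choose a smooth section $\beta$ of $\xi$ over $M\times[0,1]$ which vanishes on $W$ and has this isomorphism as its normal derivative. The difference $b-\beta(\cdot,0)$ and its first derivative vanish along $Z$. Add $\rho(t)(b-\beta(\cdot,0))$ to $\beta$, where $\rho$ is smooth with support in $[0,\varepsilon)$ and $\rho(0)=1$. This preserves both properties of $\beta$ and achieves $\beta(\cdot,0)=b$.

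Since the normal derivative is invertible, $W$ has an open neighbourhood $U\subset M\times[0,1)$ in which $\beta$ has no further zeros. By Tietze's theorem there is a map $\alpha\colon M\times[0,1]\to\mathbb R^k$ which agrees with $a$ on $M\times\{0\}$ and with the given extension on $W$. Choose $\lambda\colon M\times[0,1]\to[0,1]$ equal to $1$ on $W$ and to $0$ outside $U$, and put
$$H=\lambda\cdot(\alpha,\beta)+(1-\lambda)e .$$
This section has no zeros. Indeed, on $W$ its first component is $\alpha\ne0$. Off $W$ either $\lambda\beta\neq0$, or $\lambda=0$ and $H=e$. Thus $H(\cdot,0)\simeq H(\cdot,1)=e$.

Finally deform $H(\cdot,0)$ to $(a,b)$ by increasing $\lambda(\cdot,0)$ linearly to $1$. A zero could occur only where $(a,b)$ is a negative multiple of $e$. Such points lie in $Z$, where $\lambda=1$ throughout. ∎

For the rest of this section let $M=S^m$. Fix a point $x_0$, and let $D_\pm$ be the closed hemisphere centered at $\pm x_0$. An orthonormal trivialization of $\xi$ over $S^m-\{x_0\}$ gives a bijection
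$$\{\text{unit sections }\sigma\text{ of }\mathbb R\oplus\xi\text{ with }\sigma(x_0)=e\}\ \longleftrightarrow\ \{\text{maps }w\colon(S^m,x_0)\to(S^n,e)\},\tag{2.2}$$
because on either side continuity at $x_0$ just means that the first coordinate tends to $1$. The same holds for homotopies.

**2.3 Proposition.** *Suppose $w\colon S^m\to S^n$ omits the value $-e$ on $D_+$ and the value $e$ on $D_-$. Then $[w]=E\gamma$, where $\gamma$ is the class of the restriction to the equator, $S^{m-1}\to S^n-\{\pm e\}$, retracted to $S^{n-1}$.*

*Proof.* The suspension of a representative of $\gamma$ satisfies the same hypothesis as $w$. On the equator the two maps are homotopic in $S^n-\{\pm e\}$. This extends to a homotopy between them over $D_\pm$, since $S^n-\{\mp e\}$ is contractible. ∎

Choose a unit section $\tau$ of $\xi$ over $S^m-\{-x_0\}$. Its restriction to the equator, read in our trivialization, defines a class $\chi(\xi)\in\pi_{m-1}(S^{n-1})$. This is the usual description of the image of a generator of $\pi_m(S^m)$ under the boundary operator of the sphere bundle of $\xi$. (Orientation conventions affect neither the vanishing of $\chi(\xi)$ nor that of $E\chi(\xi)$.) Thus $\chi(\xi)=0$ precisely if $\xi$ has a nowhere vanishing section.

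**2.4 Proposition.** *In $\mathbb R\oplus\xi$ we have $-e\simeq e$ if and only if $E\chi(\xi)=0$.*

*Proof.* Let $\varphi\colon S^m\to[0,\pi]$ be the distance from $x_0$, and put $\sigma=(\cos\varphi,\ \tau\sin\varphi)$. Increasing $\varphi$ linearly to $\pi$ shows that $\sigma\simeq-e$. Under 2.2 the section $e$ corresponds to the constant map, and $\sigma$ corresponds to a representative of $E\chi(\xi)$, by 2.3. Any homotopy $\sigma\simeq e$ can be normalized and then made stationary at $x_0$, since the fiber $S^n$ is simply connected. The claim follows. ∎

## 3 Nielsen numbers and liftings

In this section we express the coincidence data in linear terms and apply 2.1. Scalars act on the right, $F=S^{d-1}$ is the group of unit scalars, and $p$ is extended to all nonzero vectors.

Consider maps $u\colon S^m\to S$ and $v\colon S^m\to\mathbb K^{n'+1}-\{0\}$. We normalize $v$ whenever convenient. By homotopy lifting, every pair homotopic to $(pu,pv)$ has the form $(pu',pv')$ with $u'\sim u$ and $v'\sim v$.

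Let $\xi_u$ be the real $n$-plane bundle with fiber $(u(x)\mathbb K)^\perp$ at $x$. The decomposition
$$v=ua+b,\qquad a(x)\in\mathbb K,\quad b(x)\perp u(x)\mathbb K,\tag{3.1}$$
identifies the maps $v$ with the nowhere vanishing sections $(a,b)$ of $\mathbb R^d\oplus\xi_u$. The map $u$ corresponds to $e$, and $C=C(pu,pv)$ is the zero set of $b$.

The differential of $p$ identifies $\xi_u$ with $(pu)^*TP$. After a small deformation, $u$ and $v$ are smooth and $b$ is transverse to zero. Near $C$ we have $pv=p(u+ba^{-1})$, so the pair is then generic, and
$$\bar g=db\cdot a^{-1}.\tag{3.2}$$

Let $C_+$ and $C_-$ be the closed subsets of $C$ where $v$ is a positive and a negative real multiple of $u$, respectively. Whether or not the pair is generic, the linear homotopy shows that
$$C_-=\emptyset\ \Longrightarrow\ u\sim v,\qquad\qquad C_+=\emptyset\ \Longrightarrow\ u\sim-v.\tag{3.3}$$

The space $E(pu,pv)$ fibers over the simply connected sphere $S^m$, with fiber equivalent to the loop space of $P$. Hence it has $\#\pi_1(P)$ pathcomponents. For $\mathbb K\ne\mathbb R$ the only Nielsen class is therefore $C$; this holds equally for maps without liftings. For $\mathbb K=\mathbb R$ there are two pathcomponents, distinguished by whether the lifting of $\theta$ which starts at $u(x)$ ends at $v(x)$ or at $-v(x)$. So the Nielsen classes are $C_+$ and $C_-$.

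**3.4 Proposition.** *Let $(pu,pv)$ be generic as above. Put $Z=C_-$ if $\mathbb K=\mathbb R$, and $Z=C$ otherwise. If $Z$ has a nulbordism, then $u\sim v$.*

*Proof.* Assume $|v|=1$. The paths in 1.1(c) form a homotopy $W\times[0,1]\to P$ from $pu$ to $pv$ which is stationary on $Z$. Lift it to a homotopy in $S$ which starts at $u$ and is stationary on $Z$. This ends at $vc$ for some map $c\colon W\to F$.

On $Z$ we have $u=vc$, so $c^{-1}$ extends $a|Z$. By 3.2, the isomorphism in 1.1(b), followed by right multiplication with $c^{-1}$, extends $db$. Now 2.1 gives $(a,b)\simeq e$, that is, $v\sim u$. ∎

## 4 Selfcoincidences

In this section we settle the case of homotopic maps. The sphere bundle of $\xi_u$ is the pullback of $V_{n'+1,2}(\mathbb K)\to S$ under $u$. So we may identify $\chi(\xi_u)$ with $\partial_{\mathbb K}[u]$.

**4.1 Proposition.** *Let $f=pu$.*

- (i) *$MC(f,f)\le1$.*
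- (ii) *The pair $(f,f)$ is loose if and only if $\partial_{\mathbb K}[u]=0$.*
- (iii) *$N^\#(f,f)$ is $0$ if $E\partial_{\mathbb K}[u]=0$, and $1$ otherwise.*
- (iv) *For $\mathbb K=\mathbb R$ we have $E\partial_{\mathbb R}[u]=0$ if and only if $u\sim-u$.*

*Proof.* For any section $b$ of $\xi_u$ the maps $p(u+sb)$, $0\le s\le1$, deform $f$ into a map $f_b$ with $C(f,f_b)=b^{-1}(0)$.

(i) The section $b=(\pi-\varphi)\tau$, in the notation of 2.4, vanishes only at $-x_0$.

(ii) If $\partial_{\mathbb K}[u]=0$, take $b$ without zeros. Conversely, a coincidence free pair $(pu',pv')$ with $u'\sim u$ yields a nowhere vanishing section of $\xi_{u'}$, by 3.1.

(iii) Take $u$ smooth and $b$ transverse to zero. The paths $s\mapsto p(u+sb)$ extend $\tilde g$ to a section of $E(f,f_b)$ over all of $S^m$. So $Z=b^{-1}(0)$ is a single Nielsen class, and the datum 1.1(c) exists on every $W$. Moreover $\bar g=db$. By 2.4 it suffices to show that $Z$ has a nulbordism precisely if $-e\simeq e$ in $\mathbb R\oplus\xi_u$.

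Given a nulbordism, apply 2.1 to the section $(-1,b)$. This gives $-e\simeq(-1,b)\simeq e$.

Conversely, suppose $-e\simeq e$. Then there is a nowhere vanishing homotopy $(\alpha,\beta)$ from $(-1,b)$ to $(1,b)$. Make it smooth and stationary near its ends, with $\beta$ transverse to zero. The set $W=\{\beta=0,\ \alpha<0\}$ is open and closed in $\beta^{-1}(0)$. Together with $d\beta$ it is a nulbordism of $Z$.

(iv) By 3.1 the relation $-u\sim u$ means that $-e\simeq e$ in $\mathbb R\oplus\xi_u$. Apply 2.4. ∎

## 5 Minimum numbers

In this section we first reduce the number of coincidence components by making the coincidence set larger. Then we decide when it can be made finite.

**5.1 Proposition.** *Let $T\subset S^m$ be closed and disjoint from $C_-$. Then $v$ can be deformed so that $C$ becomes $C\cup T$ and $C_+$ becomes $C_+\cup T$.*

*Proof.* Choose $\lambda\colon S^m\to[0,1]$ with $\lambda^{-1}(0)=T$ and $\lambda=1$ on $C_-$. The map
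$$\lambda v+(1-\lambda)u\ =\ u(\lambda a+1-\lambda)+\lambda b$$
has no zeros, and it acquires none when $\lambda$ is increased linearly to $1$. So it is homotopic to $v$. The right hand side shows that it has the required properties. ∎

**5.2 Corollary.** *If $\mathbb K\ne\mathbb R$, then $MCC(pu,pv)\le1$. If $\mathbb K=\mathbb R$ and $m\ge3$, then $MCC(pu,pv)\le2$.*

*Proof.* Make the pair generic, and pick a point $x_j$ in each of the finitely many components of $C$. Since $C$ has codimension $n\ge2$, any point outside $C$ can be joined to $x_j$ by a smooth path which meets $C$ only at $x_j$.

If $\mathbb K\neq\mathbb R$, the group $F$ is infinite. After multiplying $v$ by a suitable constant in $F$, which does not change $pv$, no $x_j$ lies in $C_-$. Let $T$ be a union of paths as above from one point to all the $x_j$. Then 5.1 applies, and $C\cup T$ is pathconnected.

If $\mathbb K=\mathbb R$, join one point in this way to all $x_j\in C_+$, and another point to all $x_j\in C_-$. For $m\ge3$ the two unions of paths $T_+$ and $T_-$ are disjoint in general position. Apply 5.1 to $T_+$, change the sign of the resulting map, and apply 5.1 to $T_-$. The new coincidence set is the union of the pathconnected sets $C_+\cup T_+$ and $C_-\cup T_-$. ∎

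**5.3 Proposition.**

- (i) *If $\mathbb K\ne\mathbb R$ and $MC(pu,pv)$ is finite, then $u\sim v$.*
- (ii) *Let $\mathbb K=\mathbb R$. If $[v]-[u]\in\operatorname{im}E$, then $MC(pu,pv)\le2$. Otherwise $MC(pu,pv)=\infty$.*

*Proof.* (i) We may assume that $C$ is finite. Multiplying $v$ by a suitable constant $z\in F$ makes $C_-$ empty. By 3.3 and the connectedness of $F$ we get $u\sim vz\sim v$.

(ii) A suitably oriented orthonormal trivialization of $\xi_u$ over $S^m-\{x_0\}$ is a map $Q\colon S^m-\{x_0\}\to SO(n+1)$ with $Qe=u$. By 2.2, the maps $v\colon S^m\to S^n$ with $v(x_0)=u(x_0)$ are exactly the maps $Qw$, where $w\colon(S^m,x_0)\to(S^n,e)$. We have
$$C(pu,p(Qw))=w^{-1}\{\pm e\}\qquad\text{and}\qquad[Qw]=[u]+[w].\tag{5.4}$$
The first identity is clear. For the second, choose a closed ball $B\not\ni x_0$. Deform $Q$, keeping it fixed near $x_0$, until it is the unit matrix on $B$. Deform $w$ rel $x_0$ until it equals $e$ outside $B$. This induces homotopies of $u=Qe$ and of $Qw$. Afterwards $u$ is constant on $B$, and $Qw$ arises from $u$ by inserting $w$ there, as required.

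If $[v]-[u]\in\operatorname{im}E$, represent this class by an unreduced suspension $w$ with poles $\pm x_0$. By 5.4 we have $Qw\sim v$, and the poles are the only coincidence points.

Conversely, assume that $C$ is finite, and take $x_0\notin C$. By 5.1 with $T=\{x_0\}$ we can arrange that $v(x_0)=u(x_0)$ while $C$ stays finite. Then $v=Qw$, where $w^{-1}(e)$ and $w^{-1}(-e)$ are finite. As $m\ge2$, an isotopy of $S^m$ moves these two sets into the interiors of $D_+$ and $D_-$, respectively. By 2.3 the class $[w]=[v]-[u]$ is a suspension. ∎

## 6 Maps into projective spaces

In this section we reduce the problem to maps which have liftings, and then prove the theorem.

**6.1 Proposition.** *The homomorphism $p_*$ is injective, $\pi_m(P)=p_*\pi_m(S)\oplus J$, and $J\cong\pi_{m-1}(F)$.*

*Proof.* Since $n'\ge2$, both inclusions $F\subset S^{n-1}\subset S$ are nulhomotopic. So there is an exact sequence
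$$0\to\pi_m(S)\to\pi_m(P)\to\pi_{m-1}(F)\to0,$$
and a corresponding one for $S^{n-1}\to\mathbb KP(n'-1)$ which maps into it. The homomorphism $\pi_m(\mathbb KP(n'-1))\to\pi_m(P)$ kills $\pi_m(S^{n-1})$. It therefore induces a splitting of the displayed sequence, with image $J$. ∎

**6.2 Proposition.** *Adding elements of $J$ to $[f_1]$ and $[f_2]$ does not change $N^\#$, $MCC$ or $MC$.*

*Proof.* For $\mathbb K=\mathbb R$ we have $J=0$, so let $\mathbb K\neq\mathbb R$. Then $P$ is simply connected and base points can be ignored. All projective hyperplanes define the same subgroup $J$, since a connected group permutes them transitively. As $J$ is a group, it suffices to show that none of the three numbers increases.

The addition can be carried out inside any coincidence free ball $B\subset S^m$ without changing $C$. Indeed, first make the pair constant on a smaller ball, by precomposing with a selfmap of $B$ which fixes the boundary. Call the two values $y_1\ne y_2$, and choose disjoint balls $B_1,B_2$ in the smaller ball. On $B_i$ insert into $f_i$ a representative of the given element of $J$ which lies in a hyperplane through $y_i$ missing the other value. If the pair was smooth, the result can be smoothed inside $B$.

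A pair realizing $MC$ or $MCC$ can be assumed to admit such a ball. (If $C=S^m$, push $f_2$ off $f_1$ on a small open ball; the coincidence set stays pathconnected.) So these two numbers do not increase.

Finally, $N^\#\le1$ because there is only one Nielsen class. If $N^\#=0$, take a generic pair and a nulbordism $W$ of $C$. Since $\dim W=m-n+1<m$, we can choose $B$ disjoint from the projection of $W$ to $S^m$. Then $W$, with the same data, is a nulbordism for the modified pair. ∎

*Proof of Theorem 1.2.* The assertions about $J$ and $[\tilde f_i]$ follow from 6.1. Put $u=\tilde f_1$ and $v=\tilde f_2$. By 6.2 we may replace $(f_1,f_2)$ by $(f_1',f_2')=(pu,pv)$. For $\mathbb K\ne\mathbb R$ we have $f_1'\sim f_2'$ precisely if $[u]=[v]$, because $P$ is simply connected and $p_*$ is injective.

First suppose $f_1'\sim f_2'$, and apply 4.1 to $f_2'=pv$. It gives
$$(N^\#,MCC,MC)=\begin{cases}(0,0,0)&\text{if }\partial_{\mathbb K}[v]=0,\\ (0,1,1)&\text{if }\partial_{\mathbb K}[v]\ne0\text{ and }E\partial_{\mathbb K}[v]=0,\\ (1,1,1)&\text{if }E\partial_{\mathbb K}[v]\neq0.\end{cases}$$
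The first two cases are rows 1 and 2. The third is row 3 for $\mathbb K=\mathbb R$, by 4.1(iv), and row 6 otherwise. Rows 4 and 7 clearly do not apply. Nor does row 5, by 5.3(ii), since $MC$ is finite.

Next suppose $f_1'\not\sim f_2'$ and $\mathbb K\ne\mathbb R$. Then $u\not\sim v$, and only row 7 applies. We get $N^\#=1$ from 3.4 and $MC=\infty$ from 5.3(i). In particular the pair is not loose, so $MCC=1$ by 5.2.

Finally suppose $f_1'\not\sim f_2'$ and $\mathbb K=\mathbb R$. Then exactly one of rows 4 and 5 applies, and $u$ is homotopic to neither $v$ nor $-v$. Applying 3.4 to $v$ and to $-v$ gives $N^\#=2$. By 3.3, the coincidence set of every homotopic pair is the disjoint union of two nonempty closed sets $C_+$ and $C_-$. Hence $2\le MCC\le MC$.

In row 4, Proposition 5.3(ii) now gives $MCC=MC=2$. In row 5 it gives $MC=\infty$. This row occurs only for $m\ge3$, since $E\colon\pi_1(S^{n-1})\to\pi_2(S^n)$ is onto. So $MCC=2$ by 5.2. ∎
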